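\documentclass[12pt,draftcls,journal,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\gf}{{\mathrm{GF}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\E}{{\mathbb{E}}}

\begin{document}

\title{The dual distances of the extended codes of a family of reversible MDS cyclic codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linear code is MDS if its Singleton defect is zero, and near MDS (NMDS) if the code and its dual both have defect one. Sun and Ding studied the extended codes of the classical $[q+1,2u-1,q-2u+3]$ MDS cyclic codes. They determined the dual distance for $u\le 4$, apart from one conjectured case, and for some special values of $u$. We determine it for every $u$ once $q$ exceeds an explicit bound depending on $u$. It equals $u+1$, $u+2$ or $u+3$, according to a simple arithmetic rule. We also prove bounds that hold for all $q$ and $u$, find exact values when $u$ is near $q/2$, and prove the conjecture of Sun and Ding. Finally, for each $s$ and all sufficiently large $q$, we find every $u$ for which the dual code has defect $s$. In particular, over large fields the family contains no NMDS codes besides the known ones.
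\end{abstract}

\section{Introduction of motivations, objectives and methods}\label{sec-intro}

The \emph{Singleton defect} of an $[n,k,d]$ linear code over $\gf(q)$ is $n-k+1-d$. Codes of defect $0$ are called MDS, and codes of defect $1$ are called almost MDS (AMDS). An AMDS code whose dual is AMDS is called near MDS (NMDS). The extended code $\overline{\C}$ is obtained from a code $\C$ by appending a coordinate that makes every codeword sum to zero. We write $d(\C)$ for the minimum distance of $\C$.

Throughout, $q=p^m>2$ with $p$ prime, $n=q+1$, and $2\le u\le n/2$. Sun and Ding \cite{SD} studied the extended code of the classical $[q+1,2u-1,q-2u+3]$ MDS cyclic code $\C_u$. They showed that the parameters of $\overline{\C_u}$ and its dual are governed by the minimum distance $D(q,u)$ of the narrow-sense BCH code of length $q+1$ and designed distance $u$:
\[
d\big((\overline{\C_u})^\perp\big)=D(q,u)+1 .
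\]
Building on \cite{DT,TD,LDM}, they determined $D(q,u)$ for $u\in\{2,3,4,\lfloor\frac{q-1}2\rfloor,\lfloor\frac{q+1}2\rfloor\}$, except for one case with $u=4$ that they left as a conjecture. They also covered the cases in which $u$ or $u+1$ divides $q+1$, or $q$ is a power of $u$. They found NMDS codes for $u=2,3,4$, and posed the range $5\le u\le\lfloor\frac{q-3}2\rfloor$ as an open problem. A recent list of BCH codes with known minimum distance is in \cite{XCCCL}. Its entries specific to length $q+1$ have designed distance $3$ (see also \cite{XWLC}).

Our first objective is to pass from $u\le4$ to arbitrary $u$. Call the pair $(q,u)$ \emph{exceptional} if $p\mid u$ and at least one of the following holds:
\begin{itemize}
\item[(E1)] $u=p^r$ with $r\nmid m$;
\item[(E2)] $u\equiv2\pmod4$ and $q\equiv1\pmod4$;
\item[(E3)] $u\equiv4\pmod8$, $p=2$ and $m$ is odd.
\end{itemize}
An exceptional pair has $u\ge4$ and $u\nmid(q+1)$. Put
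\[
\varepsilon(q,u)=\begin{cases}0&\text{if }u\mid(q+1),\\2&\text{if }(q,u)\text{ is exceptional},\\1&\text{otherwise.}\end{cases}
\]
We prove that $D(q,u)\ge u+\varepsilon(q,u)$ for all $q$, and that
\[
D(q,u)=u+\varepsilon(q,u)\qquad\text{if } q\ge\big(12\,(u+3)!\big)^2
\]
(Theorem \ref{thm-main}). We also prove the conjecture of \cite{SD} (Theorem \ref{thm-conj}).

Our second objective is to treat the whole range of $u$. For all $q$ and $u$ we show that
\[
\frac{q+1}{\lfloor (q+1)/u\rfloor}\le D(q,u)\le u+5+\frac{32u\log(2u)}{\log q}
\]
(Theorems \ref{thm-lower} and \ref{thm-upper}). Thus $D(q,u)\sim u$ whenever $u\to\infty$ and $u=q^{o(1)}$. The lower bound is attained whenever it is an integer, which settles all $u>(q+1)/3$ for odd $q$. For even $q$ we determine $D(q,u)$ when $q-2u$ is small (Theorem \ref{thm-even}).

Our third objective is to find all NMDS codes in the family. An extension of an MDS code is MDS precisely when it comes from a deep hole at the largest possible distance \cite{WDC}, and deep holes of Reed--Solomon codes are the subject of the recent preprints \cite{CH,Fan,Fang}. That work bears on whether the defect is zero, a case for which we claim no novelty. It does not distinguish between positive defects. For each $s$ and all sufficiently large $q$, we determine every $u$ for which $(\overline{\C_u})^\perp$ has defect $s$ (Theorem \ref{thm-defect}). The case $s=1$ is the classification of the NMDS codes.

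Our method is to look for completely split polynomials with a gap in the middle. The exact formula comes from a Galois group computation. Its geometric part is close to the work of Kadets \cite{Kadets} on sectional monodromy. Conditions (E2) and (E3) are arithmetic, and we obtain them by lifting a discriminant to characteristic zero, as in Swan \cite{Swan}. The lower bound is in the style of R\'edei \cite{Redei}. The upper bound uses the point count on singular complete intersections of Hooley, Katz and Skorobogatov \cite{Hooley,Sko}. Similar counts were applied to deep holes in \cite{CMP} and to factorization statistics in \cite{Sawin}. The classification combines projection of a normal rational curve, as in \cite{SR}, with a higher-dimensional analogue of Storme's almost complete subsets of a conic \cite{Storme}.

Section \ref{sec-prelim} develops the tools on split forms. Section \ref{sec-family} recalls the codes $\C_u$ and relates them to split forms. Section \ref{sec-ext} contains the results on the extended codes. Section \ref{sec-final} gives a summary and says what remains open.

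\section{Preliminaries}\label{sec-prelim}

\subsection{Real binary forms}

Let $K$ be an algebraic closure of $\gf(q)$, and let $U=\{x\in K:x^{q+1}=1\}$. Let $P_d$ be the space of polynomials $f=\sum_{i=0}^d f_ix^i$ over $K$. We regard its elements as binary \emph{forms of degree $d$}, so $\infty$ is a root of $f$ when $f_d=0$.

We call $f\in P_d$ \emph{real} if $f_i^q=f_{d-i}$ for all $i$. Products of real forms are real. The real linear forms are $\gamma x+\gamma^q$ with $\gamma\in\gf(q^2)$. Fix a $\gf(q)$-basis $X_0,X_1$ of them. The real forms of degree $d$ are then the $\gf(q)$-linear combinations of the forms $X_0^iX_1^{d-i}$. In the coordinate $y=X_0/X_1$, the map
\[
\tau:x\mapsto x^{-q}
\]
becomes the Frobenius map $y\mapsto y^q$, and $U$ becomes $\PP^1(\gf(q))$.

For $c\in U$, fix a nonzero real linear form $\ell_c$ with root $c$. A real form of degree $d$ is \emph{split} if it has exactly $d$ distinct roots, all in $U$. A subspace of $P_d$ is \emph{real} if it is spanned by real forms. A linear functional on $P_d$ is \emph{real} if it maps real forms into $\gf(q)$.

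\subsection{Split forms in one-parameter families}

The following consequence of \cite[Theorem 1.2]{Jones} will identify a Galois group. It depends on the classification of finite simple groups.

\begin{lemma}\label{lem-jones}
Let $G$ be a primitive permutation group of degree $N\ge4$ that contains a cycle of length $N-2$. Then $G$ contains the alternating group $A_N$, or $N-1$ is a prime power.
\end{lemma}

By a \emph{real family} of height at most $h$ we mean a form $F(t)=\sum_i a_i(t)X_0^iX_1^{d-i}$ with $a_i\in\gf(q)[t]$ and $\deg a_i\le h$. Its splitting field over $\gf(q)(t)$ is formed in the coordinate $y$.

\begin{lemma}\label{lem-curve}
Let $F(t)$ be a real family of degree $d\ge2$ and height at most $h$, irreducible and separable over $K(t)$. Assume that its splitting field has constant field $\gf(q)$. Let $1\le j\le d$ and $N=d!/(d-j)!$. If $q\ge(hdN)^2$, then for some $t_0\in\gf(q)^*$ the form $F(t_0)$ has $d$ distinct roots, at least $j$ of which lie in $U$.
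\end{lemma}

\begin{proof}
Let $y_1,\dots,y_d$ be the roots of $F$, and let $L_i=\gf(q)(t,y_1,\dots,y_i)$. Let $g_i$ be the genus of $L_i$ and $N_i=[L_i:L_0]$. Each $y_i$ is transcendental over $\gf(q)$, and
\[
n_1:=[L_i:L_{i-1}]\le d-i+1,\qquad n_2:=[L_i:\gf(q)(y_i)]\le hN_i/d .
\]
Castelnuovo's inequality \cite[Theorem 3.11.3]{Sti} for the compositum of $L_{i-1}$ and $\gf(q)(y_i)$ reads $g_i\le n_1g_{i-1}+(n_1-1)(n_2-1)$. Hence $g_i/N_i\le g_{i-1}/N_{i-1}+h(d-i)/d$. Summing gives $2g_j\le h(d-1)N$. By the Hasse--Weil bound, the number of rational places of $L_j$ is at least
\[
q+1-h(d-1)N\sqrt q>hN\sqrt q\ge2hdN .
\]
The discriminant of $F$ has degree at most $2h(d-1)$ in $t$. So at most $2hdN$ places of $L_j$ lie over $t=0$, $t=\infty$ or a zero of the discriminant. At any other rational place, $y_1,\dots,y_j$ specialise to distinct points of $\PP^1(\gf(q))$.
\end{proof}

\subsection{Split forms in linear systems}

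Let $k\le d$. We call a subspace $V\subseteq P_d$ \emph{$k$-separating} if $V+gP_{d-i}=P_d$ for all $i\le k$ and all nonzero $g\in P_i$. For a nonzero $f\in P_i$, put $(V:f)=\{g\in P_{d-i}:fg\in V\}$.

\begin{lemma}\label{lem-colon}
Let $V\subseteq P_d$ be real and $k$-separating, of codimension $s$. If $f$ is a nonzero real form of degree $i\le k$, then $(V:f)$ is real and $(k-i)$-separating, of codimension $s$.
\end{lemma}

\begin{proof}
The space $(V:f)$ is cut out by $\gf(q)$-linear equations, so it is real. The equality $V+fP_{d-i}=P_d$ gives its codimension. For a nonzero $g\in P_{i'}$ with $i'\le k-i$, intersect the equality $V+fgP_{d-i-i'}=P_d$ with $fP_{d-i}$ and divide by $f$.
\end{proof}

Let $\nu(V)$ be the probability that $\ell_{c_1}\cdots\ell_{c_d}\in V$ when $c_1,\dots,c_d$ are independent and uniform in $U$.

\begin{lemma}\label{lem-count}
Let $d\ge5$ and $k\ge2$. If $V\subseteq P_d$ is real and $k$-separating, of codimension $s\ge1$, then
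\[
|q^s\nu(V)-1|\le d^{4d}q^{-(k-3)/4}.
\]
\end{lemma}

\begin{proof}
We work over $\gf(q)$ in the coordinate $y$. Let $Y=(\PP^1)^d$. Multiplication of linear forms is a finite surjective morphism $\pi:Y\to\PP(P_d)$. Put $X=\pi^{-1}(\PP(V))$, $N=d-s$ and $\kappa=\lfloor k/2\rfloor$. Then $X$ is cut out by $s$ sections of the ample bundle $\mathcal O(1,\dots,1)$, and is a local complete intersection of pure dimension $N$. Since $\dim V\ge k$, we have $N\ge\kappa$.

We first bound the singular locus. Consider a point of $X$ with product $f$. Let $g$ be the quotient of $f$ by the product of its distinct linear factors, and let $i$ be the degree of $g$. By the product rule, the image of $d\pi$ corresponds to $gP_{d-i}$. If $i\le k$, then $\pi$ is transversal to $\PP(V)$ at this point, and $X$ is smooth there. If $i>k$, then $h^2$ divides $f$ for some form $h$ of degree $\kappa$. For a fixed $h$, this imposes $2\kappa$ independent conditions on $V$, and $h$ varies in a projective space of dimension $\kappa$. So the singular locus of $X$ has dimension at most $N-\kappa$.

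Write $H^i$ for geometric $l$-adic cohomology, with $l\ne p$. The complement $Y\setminus X$ is smooth and is a union of $s$ affine open sets. The weak Lefschetz theorem therefore gives $H^i(X)\cong H^i(Y)$ for $i<N$.

As $X$ is a local complete intersection, $\mathcal F=\mathbb Q_l[N]$ is a perverse sheaf on $X$ \cite[Lemma III.6.5]{KW}. The trace map gives a morphism from $\mathcal F$ to its twisted Verdier dual $(\mathbb D\mathcal F)(-N)$, which is an isomorphism on the smooth locus. Its kernel and cokernel are perverse sheaves supported in dimension at most $N-\kappa$, so their hypercohomology vanishes in degrees above $N-\kappa$ \cite[\S4.2]{BBD}. The morphism thus induces isomorphisms in degrees at least $N-\kappa+2$. This gives Frobenius-equivariant isomorphisms
\[
H^{2N-i}(X)\cong H^i(X)^\vee(-N)\cong H^i(Y)^\vee(-N)\qquad(0\le i\le\kappa-2).
\]
The odd cohomology of $Y$ vanishes, and $H^{2j}(Y)$ has dimension $\binom dj$ with Frobenius eigenvalue $q^j$. By Deligne's theorem \cite{Deligne}, the eigenvalues on $H^i(X)$ have absolute value at most $q^{i/2}$. The trace formula now gives
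\[
\Big|\,|X(\gf(q))|-\sum_{2j\le\kappa-2}\binom djq^{N-j}\Big|\le Bq^{N-(\kappa-1)/2},
\]
where $B$ is the sum of the Betti numbers of $X$. Since $(q+1)^dq^{-s}=\sum_j\binom djq^{N-j}$, it follows that
\[
|q^s\nu(V)-1|\le(B+2^d)q^{-(\kappa-1)/2}.
\]

It remains to bound $B$. By Katz \cite{Katz}, a subscheme of $\mathbb A^i$ defined by $s$ equations of degree at most $d$ has compactly supported Betti numbers with sum at most $6\cdot2^s(sd+3)^{i+1}$. Stratifying $Y$ by $2^d$ affine spaces gives $B+2^d\le7\cdot4^d(d^2+3)^{d+1}$, which is at most $d^{4d}$ for $d\ge5$. Finally, $(\kappa-1)/2\ge(k-3)/4$.
\end{proof}

\section{The classical MDS cyclic codes and split forms}\label{sec-family}

Let $\beta$ generate $U$. The code $\C_u$ is the cyclic code of length $q+1$ over $\gf(q)$ with zeros $\beta^i$ for $u\le i\le q+1-u$. It is a reversible $[q+1,2u-1,q-2u+3]$ MDS code. With coordinates indexed by $U$, the narrow-sense BCH code of designed distance $u$ is
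\[
\C_{(q,q+1,u,1)}=\Big\{(a_c)_{c\in U}\in\gf(q)^U:\ \sum_{c\in U}a_cc^j=0\ \text{ for }0<|j|<u\Big\}.
\]
Its minimum distance $D(q,u)$ is nondecreasing in $u$. The BCH and Singleton bounds give $u\le D(q,u)\le2u-1$.

\begin{theorem}[\cite{SD}]\label{thm-SD}
The code $(\overline{\C_u})^\perp$ has parameters $[q+2,\,q-2u+3,\,D(q,u)+1]$.
\end{theorem}

The Singleton defect of $(\overline{\C_u})^\perp$ is therefore
\[
\Delta(q,u):=2u-1-D(q,u).
\]
Extension does not decrease the minimum distance, and the dual of an MDS code is MDS. Hence $\overline{\C_u}$ is MDS if $\Delta(q,u)=0$, and is a $[q+2,2u-1,q-2u+3]$ AMDS code otherwise. It is NMDS exactly when $\Delta(q,u)=1$. So $D(q,u)$ determines the parameters of both codes.

For $u\le d\le2u-2$, define
\[
V(d,u)=\{f\in P_d:f_j=0\text{ for }d-u<j<u\}=P_{d-u}+x^uP_{d-u}.
\]
This is a real subspace of codimension $2u-1-d$.

\begin{lemma}\label{lem-criterion}
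Let $u\le d\le2u-2$. Then $D(q,u)\le d$ if and only if $V(d,u)$ contains a split form.
\end{lemma}

\begin{proof}
Let $S\subseteq U$ have $d$ elements, and let $f=\prod_{c\in S}(x-c)$. This is a scalar multiple of a split form. The Frobenius map permutes the parity checks. Hence there is a nonzero codeword supported in $S$ if and only if the parity checks have a nonzero solution $(a_c)\in K^S$. Such a solution has $\sum a_c\ne0$, by the Vandermonde determinant.

Let $\mathcal L$ be the span of the $x^j$ with $|j|<u$. By the above, a solution exists exactly when the constant-term functional on $\mathcal L$ is a linear combination of the evaluations at $S$. Equivalently, this functional kills every element of $\mathcal L$ that vanishes on $S$. Those elements are spanned by the $x^{-j}f$ with $d-u<j<u$, and the constant term of $x^{-j}f$ is $f_j$.
\end{proof}

\section{The extended codes and their duals}\label{sec-ext}

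\subsection{Some general bounds}

\begin{theorem}\label{thm-lower}
Let $k=\lfloor(q+1)/u\rfloor$. Then $D(q,u)\ge(q+1)/k$, with equality if and only if $k\mid(q+1)$. In particular:
\begin{enumerate}
\item $D(q,u)=u$ if and only if $u\mid(q+1)$.
\item If $q$ is odd and $u>(q+1)/3$, then $(\overline{\C_u})^\perp$ has parameters $[q+2,q-2u+3,\frac{q+3}2]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $d=D(q,u)$. Since $k\ge2$, we have $n/k<3u/2\le2u-1$, so we may assume that $d\le2u-2$. Let $a+x^ub$ be a split form with $a,b\in P_{d-u}$. Then $a(0)\ne0$. The polynomial
\[
x^{(k+1)u-n}b^{k+1}-(-a)^{k+1}
\]
is nonzero, because $(k+1)u>n$. It vanishes at the $d$ roots of $a+x^ub$, and its degree is at most $(k+1)d-n$. Hence $kd\ge n$.

Equality forces $k\mid n$. Conversely, if $k\mid n$, then the characteristic vector of the subgroup of $U$ of order $n/k\ge u$ is a codeword. The two special cases follow at once.
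\end{proof}

\begin{example}\label{ex-59}
Let $q=59$. Then $D(q,u)$ equals $10$, $12$, $15$, $20$ and $30$ for $u$ in the intervals $[9,10]$, $[11,12]$, $[13,15]$, $[16,20]$ and $[21,30]$, respectively.
\end{example}

\begin{theorem}\label{thm-upper}
For all $q$ and $u$,
\[
D(q,u)\le u+4+\left\lceil\frac{32u\log(2u)}{\log q}\right\rceil .
\]
\end{theorem}

\begin{proof}
Write the right side as $d=u+e$, so that $e\ge5$. By the Singleton bound we may assume that $e\le u-2$. Then $q>(2u)^{32}>d^2$. Let $V=V(d,u)=P_e+x^uP_e$, which has codimension $s=u-1-e\ge1$.

We claim that $V$ is $(e+1)$-separating. Consider a nonzero form of degree at most $e+1$. It consists of a polynomial $g_0$ of exact degree $i$ and a root at $\infty$ of multiplicity $i'\le e+1-i$. A class in $P_d$ modulo this form is given by a residue modulo $g_0$ and the top $i'$ coefficients. The elements of $P_e$ give all residues modulo $g_0$. The elements of $x^ug_0P_{e-i}$ have residue zero and arbitrary top $e+1-i$ coefficients. This proves the claim.

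The choice of $e$ gives $q^{(e-4)/4}\ge(2u)^{8u}\ge3d^{4d}$. By Lemmas \ref{lem-colon} and \ref{lem-count},
\[
\nu(V)\ge\tfrac23q^{-s},\qquad \nu\big((V:\ell_c^2)\big)\le\tfrac43q^{-s}\quad\text{for all }c\in U.
\]
The probability that $\ell_{c_1}\cdots\ell_{c_d}$ lies in $V$ and has a repeated root is thus at most $\binom d2n^{-1}\cdot\frac43q^{-s}$. This is less than $\nu(V)$. So $V$ contains a split form, and Lemma \ref{lem-criterion} applies.
\end{proof}

\subsection{The case that $q$ is large compared with $u$}

In this subsection $u\ge3$ unless stated otherwise, and $V=V(u+1,u)$ is the span of $1,x,x^u,x^{u+1}$. For $f=x^{u+1}+ax^u+bx+c$ we have
\begin{equation}\label{eq-shape}
f=(x^u+b)(x+a)+\gamma,\qquad\gamma=c-ab.
\end{equation}
If $p\mid u$, then $f'=x^u+b$, so $f$ has distinct roots if and only if $\gamma\ne0$.

\begin{lemma}\label{lem-obstruction}
If $(q,u)$ is exceptional, then $D(q,u)\ge u+2$.
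\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{lem-criterion}, some $f$ as in \eqref{eq-shape} has $u+1$ distinct roots in $U$. Then $\gamma\ne0$, $c\in U$, $a\in\gf(q^2)$ and $b=ca^q$.

{\it Case 1}: (E1) holds. Every root satisfies $x^u=-(bx+c)/(x+a)$, and the right side is an invertible M\"obius transformation. So the cross-ratio of any four roots is fixed by the $u$-th power map. Fix three roots. The other $u-2$ roots give distinct cross-ratios, which must exhaust $\gf(u)\setminus\{0,1\}$. Cross-ratios of points of $U$ lie in $\gf(q)$. Hence $\gf(u)\subseteq\gf(q)$, contrary to $r\nmid m$.

{\it Case 2}: (E2) or (E3) holds, so $u\ge4$ is even. Let $\mathcal O$ be the ring of integers of the unramified extension of $\mathbb Q_p$ with residue field $\gf(q^2)$. Let $z\mapsto\bar z$ be its automorphism lifting $z\mapsto z^q$. Let $C$ be the Teichm\"uller lift of $c$, so that $C\bar C=1$. Let $A$ be any lift of $a$, and put
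\[
B=C\bar A,\qquad\Gamma=C-AB,\qquad F=x^{u+1}+Ax^u+Bx+C.
\]
Then $\Gamma$ is a unit and $\bar\Gamma=\Gamma/C^2$. By Hensel's lemma, $F$ has roots $z_0,\dots,z_u\in\mathcal O$. The element $1/\bar z_i$ is also a root of $F$ and has the same reduction as $z_i$. Hence $\bar z_i=1/z_i$. Put
\[
\eta=\Gamma^{-u/2}\prod_{i<j}(z_i-z_j).
\]
Since $\prod z_i=-C$, we obtain
\begin{equation}\label{eq-eta1}
\bar\eta=(-1)^{u/2}\eta .
\end{equation}

Next we compute $\eta^2$. From $F=(x^u+B)(x+A)+\Gamma$ we get $\prod(z_i+A)=-\Gamma$ and
\[
F'(z_i)=-\frac{\Gamma}{z_i+A}\Big(1-\frac u\Gamma z_i^{u-1}(z_i+A)^2\Big).
\]
Let $p_j=\sum_iz_i^j$. Newton's identities give $p_u+Ap_{u-1}=-uB$ and $p_{u+1}+Ap_u=AB-(u+1)C$. Therefore
\[
\sum_iz_i^{u-1}(z_i+A)^2=AB-(u+1)C-uAB\equiv-\Gamma\pmod{u\mathcal O}.
\]
It follows that $\prod F'(z_i)\equiv(1+u)\Gamma^u$ modulo $u^2\mathcal O$, and so
\begin{equation}\label{eq-eta2}
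\eta^2\equiv(-1)^{u/2}(1+u)\pmod{u^2\mathcal O}.
\end{equation}

Under (E2), Equations \eqref{eq-eta1} and \eqref{eq-eta2} show that $\eta$ reduces to a square root of $-1$ outside $\gf(q)$. This contradicts $q\equiv1\pmod4$. Under (E3), they show that $\bar\eta=\eta$ and $\eta^2\equiv5\pmod8$. Write $\eta=1+2\xi$. Then $\xi$ reduces to a root of $x^2+x+1$ in $\gf(q)$, which is impossible for odd $m$.
\end{proof}

\begin{lemma}\label{lem-evenperm}
Suppose that $u$ is even, $p\mid u$, and $(q,u)$ is not exceptional. Then $V$ contains a real form $f_0$ with $u+1$ distinct roots on which $\tau$ acts as an even permutation.
\end{lemma}

\begin{proof}
{\it Case 1}: $p$ is odd or $4\mid u$. Take $f_0=x^{u+1}+1$. Its roots are the $-\zeta$ with $\zeta^{u+1}=1$, and $\tau$ acts as multiplication by $-q$ on $\mathbb Z/(u+1)\mathbb Z$. By the Zolotarev--Frobenius lemma, the sign of this permutation is the Jacobi symbol $\big(\frac{-q}{u+1}\big)$. By quadratic reciprocity, the symbol equals $(-1)^{u(q+1)/4}$ for odd $p$, and $(-1)^{mu/4}$ for $p=2$. It is $1$ because (E2) and (E3) fail.

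{\it Case 2}: $p=2$ and $u=2v$ with $v$ odd. Take $f_0=x^{u+1}+ax^u+ax+1$ with $a\in\gf(q)\setminus\{1\}$. Here $\gamma=1+a^2\ne0$. The roots are $1$ and $v$ pairs $\{x_i,1/x_i\}$, and $\tau$ permutes these pairs. Let $r$ be the number of $i$ for which $\tau(x_i)$ has the form $1/x_j$. The sign of $\tau$ is $(-1)^r$. Put
\[
\xi=\sum_{i=1}^v\frac1{1+x_i},\qquad\theta=\xi^2+\xi=\sum_{i=1}^v\frac1{z_i},\qquad\text{where } z_i=x_i+\frac1{x_i}.
\]
Inverting one $x_i$ adds $1$ to $\xi$, and $x_i^q=1/\tau(x_i)$. Hence $\xi^q+\xi=v-r$. Thus $\theta\in\gf(q)$, and its absolute trace is $v-r$ modulo $2$.

To compute $\theta$, compare the coefficients of $T$ and $T^3$ in
\[
f_0(1+T)=T\prod_{i=1}^vz_i\,\Big(1+T+\frac{T^2}{z_i}\Big).
\]
On the left they are $1+a$ and $1$, because $u\equiv2\pmod4$. This gives $\theta=\binom v2+1/(1+a)$. As $q\ge4$, the trace takes both values on $\gf(q)^*$. So $a$ can be chosen to make $r$ even.
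\end{proof}

\begin{lemma}\label{lem-existence}
If $(q,u)$ is not exceptional and $q\ge(12\,(u+2)!)^2$, then $D(q,u)\le u+1$.
\end{lemma}

\begin{proof}
We must find a split form in $V$. If $u=p^r$, then $r\mid m$, and $X_0^uX_1-X_0X_1^u$ is such a form. This case is due to \cite{LDM}. Assume from now on that $u$ is not a power of $p$.

Choose roots $t_1,t_2,t_3\in\gf(q^2)$ of three distinct monic irreducible quadratics over $\gf(q)$, and put $T_i=t-t_i$. Let $f_0$ be as in Lemma \ref{lem-evenperm} if $u$ is even and $p\mid u$. Otherwise let $f_0$ be any real form in $V$. The real forms of $V$ contain a $\gf(q^2)$-basis of the forms of $V$ with coefficients in $\gf(q^2)$. The Chinese remainder theorem, with a modulus of degree $13$, therefore gives a real family $F(t)$ in $V$ of height at most $12$ with $F(0)=f_0$ and
\begin{align*}
F&\equiv x^{u+1}+T_1\pmod{T_1^2},\\
F&\equiv x^u+T_2\pmod{T_2^2},\\
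F&\equiv\begin{cases}(x-1)(x^u-1)+T_3&\text{if }p\nmid u,\\x^u+T_3x&\text{if }p\mid u\end{cases}\pmod{T_3^2}.
\end{align*}
By Eisenstein's criterion at $t_1$, the form $F$ is irreducible over $K(t)$. It is separable, since both $x^{u+1}$ and $x^u$ occur in it. Let $G\subseteq S_{u+1}$ be its Galois group over $K(t)$. The Newton polygon at $t_2$ shows that $F$ factors over $K((T_2))$ into irreducible factors of degrees $1$ and $u$. Hence $G$ is $2$-transitive.

Suppose that $p\nmid u$. Then $(x-1)(x^u-1)$ has a double root at $1$ and $u-1$ simple roots. Also $F(t)$ evaluated at $x=1$ has a simple zero at $t_3$. So $F$ factors over $K((T_3))$ into $u-1$ linear factors and an irreducible quadratic factor. Thus $G$ contains a transposition, and $G=S_{u+1}$.

Suppose that $p\mid u$. At $t_3$, the coefficients of $x$ and $x^u$ have valuations $1$ and $0$, and those of $1$ and $x^{u+1}$ have valuation at least $2$. The Newton polygon gives two linear factors and an irreducible factor of degree $u-1$ over $K((T_3))$. As $p\nmid(u-1)$, the splitting field of the last factor is cyclic of degree $u-1$. So $G$ contains a cycle of length $u-1$. Since $u$ is not a prime power, Lemma \ref{lem-jones} gives $G\supseteq A_{u+1}$. If $u$ is odd, the cycle is odd, and $G=S_{u+1}$.

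Let $G'\supseteq G$ be the Galois group of $F$ over $\gf(q)(t)$. If $G'\ne G$, then $p\mid u$, $u$ is even, $G=A_{u+1}$ and $G'=S_{u+1}$. The Frobenius element at an unramified rational place generates $G'/G$, so it is then odd. At $t=0$ this element acts as $\tau$ acts on the roots of $f_0$, and is even. Hence $G'=G$, which means that the splitting field has constant field $\gf(q)$. Lemma \ref{lem-curve} with $h=12$ and $j=d=u+1$ now gives a split form in $V$.
\end{proof}

We can now prove the main result of this subsection.

\begin{theorem}\label{thm-main}
Let $u\ge2$. Then $D(q,u)\ge u+\varepsilon(q,u)$ for all $q$, with equality if $q\ge(12\,(u+3)!)^2$. For such $q$, the code $(\overline{\C_u})^\perp$ has parameters
\[
[\,q+2,\ q-2u+3,\ u+1+\varepsilon(q,u)\,].
\]
For such $q$, the code $\overline{\C_u}$ has parameters $[q+2,2u-1,q-2u+3]$, except that it is MDS when $u=2$ and $q$ is even.
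\end{theorem}

\begin{proof}
The lower bound follows from Theorem \ref{thm-lower} and Lemma \ref{lem-obstruction}. If $\varepsilon(q,u)=0$, equality follows from Theorem \ref{thm-lower}. If $\varepsilon(q,u)=1$, it follows from the Singleton bound for $u=2$ and from Lemma \ref{lem-existence} for $u\ge3$. If $\varepsilon(q,u)=2$, then $p\nmid(u+1)$, so $(q,u+1)$ is not exceptional. Lemma \ref{lem-existence} then gives $D(q,u)\le D(q,u+1)\le u+2$.

Finally, $\Delta(q,u)=u-1-\varepsilon(q,u)$ vanishes only when $u=2$ and $q$ is even.
\end{proof}

\begin{example}
Let $q$ satisfy the bound in Theorem \ref{thm-main}. The minimum distance of $(\overline{\C_u})^\perp$ is as follows.
\begin{enumerate}
\item For $u=5$, it is $6$ if $q\equiv4\pmod5$, and $7$ otherwise.
\item For $u=6$, it is $7$ if $q\equiv5\pmod6$, it is $9$ if $q$ is a power of $9$, and it is $8$ otherwise.
\item For $u=8$, it is $9$ if $q\equiv7\pmod8$, it is $11$ if $q=2^m$ with $3\nmid m$, and it is $10$ otherwise.
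\end{enumerate}
\end{example}

Some condition on $q$ is necessary, since $D(59,21)=30$ by Example \ref{ex-59}.

\subsection{The case $u=4$}

The following statement is the conjecture of \cite{SD}. Together with the results there, it shows that $D(q,4)=4+\varepsilon(q,4)$ for every $q\ge9$.

\begin{theorem}\label{thm-conj}
Let $q=5^m$ with $m\ge3$ odd. Then $D(q,4)=5$ and $d((\overline{\C_4})^\perp)=6$.
\end{theorem}

\begin{proof}
Since $4\nmid(q+1)$, we have $D(q,4)\ge5$. As in \cite{SD}, consider
\[
f=(x-1)(x^2-z_1x+1)(x^2-z_2x+1),\qquad z_1,z_2\in\gf(q).
\]
It lies in $V(5,4)$ if $(z_1+1)(z_2+1)=-1$. It has five distinct roots in $U$ if $z_1\ne z_2$ and both $z_i^2-4$ are nonsquares. Put $z_1=v-1$ and $z_2=-1/v-1$. In characteristic $5$,
\[
z_1^2-4=(v-3)(v+1),\qquad z_2^2-4=2(v-3)(v-1)/v^2.
\]
Let $\chi$ be the quadratic character of $\gf(q)$. As $m$ is odd, $\chi(2)=\chi(3)=-1$. The sum of $\chi$ over the values of a monic quadratic with distinct roots is $-1$. Hence
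\[
\sum_{v\in\gf(q)}\big(1-\chi((v-3)(v+1))\big)\big(1+\chi((v-3)(v-1))\big)=q-\sum_{v\ne3}\chi(v^2-1)=q.
\]
The terms with $v\in\gf(5)$ contribute at most $20$. So some $v\notin\gf(5)$ gives a nonzero term, and for this $v$ both $z_i^2-4$ are nonsquares. Also $z_1\ne z_2$, because the square roots of $-1$ lie in $\gf(5)$. Lemma \ref{lem-criterion} gives $D(q,4)\le5$.
\end{proof}

\subsection{The case that $u$ is close to $q/2$}

For odd $q$ this case is covered by Theorem \ref{thm-lower}. From now on put
\[
w=q+1-2u .
\]

\begin{theorem}\label{thm-even}
Let $q$ be even. Then the following hold.
\begin{enumerate}
\item $\Delta(q,u)\le w-1$.
\item If $1\le j\le w$ and $q\ge\big(w\cdot w!/(w-j)!\big)^2$, then $\Delta(q,u)\ge j-1$.
\item If $q\ge((q-2u+2)!)^2$, then $(\overline{\C_u})^\perp$ has parameters $[q+2,\,q-2u+3,\,4u-q]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Extending scalars to $K$ does not change the minimum distance. Over $K$, the BCH code is spanned by the functions $1$ and $x^i$, $u\le i\le n-u$, on $U$. Substitute $x^2$ for $x$, which permutes $U$, and multiply by $x^w$. This gives the equivalent code of evaluations on $U$ of
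\[
W=\langle x^w,\,1,\,x^2,\,x^4,\dots,x^{2w}\rangle\subseteq P_{2w}.
\]
Here $w$ is odd, and both $W$ and the code have dimension $w+2$. Let $Z$ be the largest number of roots in $U$ of a nonzero element of $W$. Then $D(q,u)=n-Z$, so $\Delta(q,u)=Z-w-1$. As $Z\le2w$, Result 1 follows.

For Result 2 we may assume that $w>1$. Let $g$ be a split form of degree $w$. The form $x^w\in P_{2w}$ is real, and every element of $\gf(q)$ is a square. Interpolation in the coordinate $y$ gives a real $A\in P_w$ such that $x^w+A^2$ vanishes at the roots of $g$. Write $x^w+A^2=gM$ with $M\in P_w$ real. The derivative of $x^w+A^2$ is $x^{w-1}$, which has no root in $U$. So $g$ and $M$ have no common root.

The family $F(t)=g+tM$ is therefore irreducible over $K(t)$. Since $F(0)$ is split, $F$ is separable and the place $t=0$ splits completely in its splitting field. Hence that field has constant field $\gf(q)$. By Lemma \ref{lem-curve} with $h=1$ and $d=w$, there is $t_0\ne0$ such that $F(t_0)$ has at least $j$ roots in $U$. None of these is a root of $g$. Now
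\[
gF(t_0)=g^2+t_0(x^w+A^2)
\]
is a nonzero element of $W$ with at least $w+j$ roots in $U$. This proves Result 2.

Taking $j=w$ gives $\Delta(q,u)=w-1$ under the hypothesis of Result 3. Then $D(q,u)=4u-q-1$.
\end{proof}

\subsection{The case of bounded defect and the NMDS codes}

We now show that $\Delta(q,u)$ is large for all $u$ between the two ends of the range. Let $\lambda$ be a linear functional on $P_r$. For $g\in P_i$ with $i\le r$, let $\lambda_g$ be the functional $f\mapsto\lambda(gf)$ on $P_{r-i}$. We say that $g$ \emph{annihilates} $\lambda$ if $\lambda_g=0$. We call $\lambda$ \emph{$R$-regular} if no nonzero form of degree less than $R$ annihilates it.

\begin{lemma}\label{lem-greedy}
Let $\lambda$ be an $R$-regular functional on $P_r$, with $r\ge2R$. Then $\lambda_{\ell_c}$ is $R$-regular for all but at most $R$ elements $c\in U$.
\end{lemma}

\begin{proof}
If a nonzero form $g$ of degree less than $R$ annihilates $\lambda_{\ell_c}$, then $\ell_cg$ annihilates $\lambda$. So $c$ is a root of a nonzero annihilator of degree exactly $R$. It suffices to show that such an annihilator is unique up to a scalar.

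Suppose that $hg_1$ and $hg_2$ are two of them, where $g_1,g_2$ are coprime forms of degree $i\ge1$. Since $r-R\ge i-1$, we have $g_1P_{r-R}+g_2P_{r-R}=P_{r-R+i}$. Hence $h$ annihilates $\lambda$. Its degree is less than $R$, a contradiction.
\end{proof}

The next lemma provides one small set of roots that serves all regular functionals.

\begin{lemma}\label{lem-universal}
Fix an integer $s\ge1$ and a number $0<\delta\le1/2$. Put $i_0=\lceil2(s+1)/\delta\rceil$, $R=i_0+s+4$ and $j=2R$. For all sufficiently large $q$ there is a set $B\subseteq U$ with $|B|\le q^\delta$ and the following property. Every real $R$-regular functional on $P_{j+s-1}$ is annihilated by a split form of degree $j$ with all roots in $B$.
\end{lemma}

\begin{proof}
Fix such a functional $\lambda$, and let $V\subseteq P_j$ be the real subspace of forms that annihilate it. The functionals vanishing on $V$ are the $\lambda_h$ with $h\in P_{s-1}$. Suppose that $\lambda_h$ vanishes on $gP_{j-i}$, where $0\ne g\in P_i$ and $i\le R-s$. Then $gh$ annihilates $\lambda$ and has degree less than $R$, so $h=0$. Hence $V$ has codimension $s$ and is $(R-s)$-separating. By Lemmas \ref{lem-colon} and \ref{lem-count},
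\begin{equation}\label{eq-equi}
\nu\big((V:f)\big)=(1+o(1))\,q^{-s}
\end{equation}
for every nonzero real form $f$ of degree at most $i_0$. Here and below, $o(1)$ refers to $q\to\infty$ and is uniform in $\lambda$ and $f$.

Let $L=\lceil q^{\delta/2}\rceil$. Choose a $j\times L$ array $(c_{a,b})$ of independent uniform elements of $U$. Let $Z$ count the tuples $(b_1,\dots,b_j)$ with $\prod_a\ell_{c_{a,b_a}}\in V$. By \eqref{eq-equi}, $\E Z=(1+o(1))L^jq^{-s}$.

At most $\binom jiL^{2j-i}$ ordered pairs of tuples agree in exactly $i$ places. If $i\le i_0$, condition on the common entries and apply \eqref{eq-equi}. Both tuples are then counted with probability $(1+o(1))q^{-2s}$. If $i>i_0$, this probability is at most $\nu(V)$. Since $L^{i_0}\ge q^{s+1}$, we obtain
\[
\E Z^2\le(1+o(1))L^{2j}q^{-2s}\big(1+2^jL^{-1}+2^jq^sL^{-i_0}\big)=(1+o(1))(\E Z)^2 .
\]
By the Cauchy--Schwarz inequality, $Z>0$ with probability $1-o(1)$. Two entries of the array coincide with probability at most $(jL)^2/n=o(1)$. So for large $q$, with probability at least $1/2$, the array contains all the roots of some split form in $V$.

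Take $M=\lceil(j+s)\log_2q\rceil+1$ independent arrays. There are $q^{j+s}$ real functionals on $P_{j+s-1}$, and $q^{j+s}2^{-M}<1$. So for some choice of the arrays, each real $R$-regular functional is served by at least one of them. Let $B$ be the set of all their entries. Then $|B|\le MjL\le q^\delta$ for large $q$.
\end{proof}

\begin{lemma}\label{lem-middle}
Fix an integer $s\ge1$ and a number $0<\delta\le1/2$. There is $u_0$ such that, for all sufficiently large $q$, we have $\Delta(q,u)\ge s$ whenever $u\ge u_0$ and $w\ge q^\delta$.
\end{lemma}

\begin{proof}
Take $R$, $j$ and $B$ from Lemma \ref{lem-universal}, and put $u_0=R+s$ and $d=2u-1-s$. Then $u\le d\le2u-2$ and $d\ge j$. Let $\Lambda$ be the functional on $P_{2u-2}$ given by the coefficient of $x^{u-1}$. It is real. It is also $R$-regular, since $\Lambda(x^ag)=g_{u-1-a}$ and $u\ge R$. The same formula shows that $V(d,u)$ consists of the forms of degree $d$ that annihilate $\Lambda$.

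We choose distinct elements $c_1,\dots,c_{d-j}$ of $U\setminus B$, one at a time, so that $\Lambda_{\ell_{c_1}\cdots\ell_{c_i}}$ is $R$-regular for each $i$. Before each choice, the current functional is defined on $P_r$ with $r\ge j+s\ge2R$. Since $|B|\le w$, the number of unused elements of $U\setminus B$ is at least
\[
n-w-(d-j-1)=j+s+2>R .
\]
So the choice is possible by Lemma \ref{lem-greedy}.

Let $g=\ell_{c_1}\cdots\ell_{c_{d-j}}$. Then $\Lambda_g$ is a real $R$-regular functional on $P_{j+s-1}$. It is annihilated by a split form $f$ of degree $j$ with roots in $B$. The product $fg$ is a split form in $V(d,u)$. Hence $D(q,u)\le d$ by Lemma \ref{lem-criterion}.
\end{proof}

\begin{theorem}\label{thm-defect}
For every integer $s\ge0$ there is a constant $q_s$ with the following property. If $q\ge q_s$ and $2\le u\le(q+1)/2$, then $(\overline{\C_u})^\perp$ has Singleton defect $s$ if and only if one of the following holds:
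\begin{enumerate}
\item $u=s+1+\varepsilon(q,u)$;
\item $q$ is even and $q-2u=s$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition 1 implies $u\le s+3$, and Condition 2 implies $w=s+1$. For large $q$, they give $\Delta(q,u)=s$ by Theorems \ref{thm-main} and \ref{thm-even}, respectively.

Conversely, suppose that $\Delta(q,u)=s$ and $q$ is large. Apply Lemma \ref{lem-middle} with $s+1$ in place of $s$ and with $\delta=1/(2s+6)$. It shows that $u<u_0$ or $w<q^\delta$. If $u<u_0$, then Theorem \ref{thm-main} gives Condition 1.

Assume that $w<q^\delta$. If $q$ is odd, then $u>n/3$, and Theorem \ref{thm-lower} gives $\Delta(q,u)=n/2-w-1>s$. So $q$ is even. If $w\ge s+2$, we may take $j=s+2$ in Theorem \ref{thm-even}, because $w^{2s+6}<q$. This gives $\Delta(q,u)\ge s+1$, a contradiction. Hence $w\le s+1$. Result 3 of Theorem \ref{thm-even} now yields $s=w-1=q-2u$.
\end{proof}

\begin{corollary}\label{cor-nmds}
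Let $q\ge q_1$ and $2\le u\le(q+1)/2$. Then $\overline{\C_u}$ is NMDS if and only if one of the following holds:
\begin{enumerate}
\item $u=2$ and $q$ is odd;
\item $u=3$ and $3\nmid(q+1)$;
\item $u=4$ and $q=2^m$ with $m$ odd.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $s=1$ in Theorem \ref{thm-defect}. Condition 2 is impossible by parity. The three cases are the solutions of $u=2+\varepsilon(q,u)$.
\end{proof}

These are exactly the NMDS families among the codes $\overline{\C_u}$ found in \cite{SD}.

\section{Summary and concluding remarks}\label{sec-final}

The first contribution of this paper is Theorem \ref{thm-main}, which gives the parameters of $\overline{\C_u}$ and its dual for every $u$ and all $q\ge(12\,(u+3)!)^2$. It shows that the NMDS codes with $u=4$ reflect obstructions that occur for infinitely many $u$. Theorem \ref{thm-conj} removes the last open case for $u=4$. The second contribution consists of the bounds in Theorems \ref{thm-lower} and \ref{thm-upper}, which hold for all $q$ and $u$, together with the exact values in Theorems \ref{thm-lower} and \ref{thm-even}. The third contribution is Theorem \ref{thm-defect}, which classifies the dual codes of any given defect over large fields, with no restriction on $u$.

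Two questions are left open. We have not determined $D(q,u)$ for every pair $(q,u)$. For intermediate $u$, we know it only in special cases such as $\lfloor(q+1)/u\rfloor\mid(q+1)$, and otherwise have only bounds. Also, we have not computed the constant $q_1$, so Corollary \ref{cor-nmds} leaves finitely many fields undecided. We expect that no further NMDS codes $\overline{\C_u}$ exist over those fields.

\begin{thebibliography}{99}

\bibitem{BBD} A. Beilinson, J. Bernstein and P. Deligne, ``Faisceaux pervers,'' \emph{Ast\'erisque}, vol. 100, 1982.

\bibitem{CMP} A. Cafure, G. Matera and M. Privitelli, ``Singularities of symmetric hypersurfaces and Reed--Solomon codes,'' \emph{Adv. Math. Commun.}, vol. 6, 2012.

\bibitem{CH} B. Chen and J. Huang, ``Deep holes of full-length Reed--Solomon codes,'' arXiv:2610.29429, 2026.

\bibitem{Deligne} P. Deligne, ``La conjecture de Weil. II,'' \emph{Publ. Math. IH\'ES}, vol. 52, 1980.

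\bibitem{DT} C. Ding and C. Tang, ``Infinite families of near MDS codes holding $t$-designs,'' \emph{IEEE Trans. Inf. Theory}, vol. 66, 2020.

\bibitem{Fan} X. Fan, ``Deep holes of Reed--Solomon and projective Reed--Solomon codes,'' arXiv:2610.31460, 2026.

\bibitem{Fang} W. Fang, ``The Cheng--Murray conjecture on deep holes of full-length Reed--Solomon codes,'' arXiv:2610.31531, 2026.

\bibitem{Hooley} C. Hooley, ``On the number of points on a complete intersection over a finite field,'' with an appendix by N. M. Katz, \emph{J. Number Theory}, vol. 38, 1991.

\bibitem{Jones} G. A. Jones, ``Primitive permutation groups containing a cycle,'' \emph{Bull. Aust. Math. Soc.}, vol. 89, 2014.

\bibitem{Kadets} B. Kadets, ``Sectional monodromy groups of projective curves,'' arXiv:1809.07293, 2018.

\bibitem{Katz} N. M. Katz, ``Sums of Betti numbers in arbitrary characteristic,'' \emph{Finite Fields Appl.}, vol. 7, 2001.

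\bibitem{KW} R. Kiehl and R. Weissauer, \emph{Weil Conjectures, Perverse Sheaves and $l$-adic Fourier Transform}. Springer, 2001.

\bibitem{LDM} Q. Liu, C. Ding, S. Mesnager, C. Tang and V. D. Tonchev, ``On infinite families of narrow-sense antiprimitive BCH codes admitting 3-transitive automorphism groups and their consequences,'' \emph{IEEE Trans. Inf. Theory}, vol. 68, 2022.

\bibitem{Redei} L. R\'edei, \emph{Lacunary Polynomials over Finite Fields}. North-Holland, 1973.

\bibitem{Sawin} W. Sawin, ``Square-root cancellation for sums of factorization functions over short intervals in function fields,'' \emph{Duke Math. J.}, vol. 170, 2021.

\bibitem{SR} G. Seroussi and R. M. Roth, ``On MDS extensions of generalized Reed--Solomon codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 32, 1986.

\bibitem{Sko} A. N. Skorobogatov, ``Exponential sums, the geometry of hyperplane sections, and some Diophantine problems,'' \emph{Israel J. Math.}, vol. 80, 1992.

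\bibitem{Sti} H. Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed. Springer, 2009.

\bibitem{Storme} L. Storme, ``Completeness of normal rational curves,'' \emph{J. Algebraic Combin.}, vol. 1, 1992.

\bibitem{SD} Z. Sun and C. Ding, ``The extended codes of a family of reversible MDS cyclic codes,'' arXiv:2307.04076, 2023.

\bibitem{Swan} R. G. Swan, ``Factorization of polynomials over finite fields,'' \emph{Pacific J. Math.}, vol. 12, 1962.

\bibitem{TD} C. Tang and C. Ding, ``An infinite family of linear codes supporting 4-designs,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, 2021.

\bibitem{WDC} Y. Wu, C. Ding and T. Chen, ``Extended codes and deep holes of MDS codes,'' arXiv:2312.05534, 2023.

\bibitem{XCCCL} Z. Xie, H. Chen, Y. Chen, X. Cao and G. Luo, ``Infinitely many new families of BCH codes with determined minimum distances,'' arXiv:2612.01079, 2026.

\bibitem{XWLC} H. Xu, X. Wu, W. Lu and X. Cao, ``The minimum distance of the antiprimitive BCH code with designed distance 3,'' arXiv:2505.04315, 2025.

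\end{thebibliography}

\end{document}
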